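\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\II{\mathbb{I}}
\def\HH{\mathrm{H}}
\def\tH{\widetilde{\mathrm{H}}}
\def\Sym{\mathfrak{S}}
\def\Sp{\mathbb{S}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}

\title[Symmetric real algebraic sets and logarithmic space]{Cohomology of symmetric real algebraic sets and computation in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

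\begin{abstract}
A finitely generated ideal $I$ of the ring of symmetric functions defines a symmetric real algebraic set $V_n(I)\subset\R^n$ for every $n$. The stability conjecture of Basu and Riener predicts that, for fixed $p$ and $\lambda$, the multiplicity of the Specht module $\Sp^{(n-|\lambda|,\lambda)}$ in $\HH^p(V_n(I))$ is eventually a polynomial in $n$. For ideals with real algebraic coefficients, and for every $p$ and $\lambda$, we determine exactly which sequences of multiplicities occur, up to finitely many terms. For $p=0$ they are the sequences computable in space $O(\log n)$, with one evident restriction when $\lambda$ is empty. For each $p\geq1$ they are the sequences of nullities of integer matrices computable in space $O(\log n)$. In particular, there is one symmetric function whose zero set in $\R^n$ has, for all large $n$, as many connected components as there are primes up to $n$. It also follows that eventual polynomiality is undecidable.
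\end{abstract}

\maketitle

\section{Introduction}

We work over the real numbers, and all cohomology has rational coefficients. We write $\tH^i$ for reduced cohomology, $\HH^i_c$ for cohomology with compact supports, and $b_i(S)=\dim\HH^i(S)$. A semi-algebraic set is \emph{defined over $\Q$} if it can be described by polynomials with rational coefficients. By quantifier elimination, this includes every set described with real algebraic coefficients.

This paper is about how the topology of the zero set of a fixed symmetric function changes as the number of variables grows. We need some notation to state the problem.

\begin{notation}
Let $N_j=\sum_iX_i^j$ be the $j$-th power sum. We denote by $\Lambda_\Q=\Q[N_1,N_2,\ldots]$ the ring of symmetric functions with rational coefficients, and by $\Lambda$ the same ring with real algebraic coefficients. For a finitely generated ideal $I\subset\Lambda$, we denote by $V_n(I)\subset\R^n$ the set of common zeros of its elements, evaluated in $n$ variables. If $I=(f)$ we write $V_n(f)$.
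\end{notation}

\begin{notation}
For $\mu\vdash n$, let $\Sp^\mu$ be the Specht module of $\Sym_n$, and let $M^\mu$ be the permutation module on the tabloids of shape $\mu$. The module $M^\mu$ contains $\Sp^\mu$ exactly once. If $S\subset\R^n$ is symmetric, $m_{p,\mu}(S)$ is the multiplicity of $\Sp^\mu$ in $\HH^p(S)$. For a fixed, possibly empty, partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ and large $n$, we put
\[
\{\lambda\}_n=(n-|\lambda|,\lambda_1,\ldots,\lambda_\ell).
\]
\end{notation}

\subsection{The stability conjecture}
Basu and Riener \cite{BR1} proved that the multiplicities in the cohomology of $V_n(I)$ are bounded by a polynomial in $n$. Guided by representation stability \cite{CEF}, they asked whether the following holds. It is stated as a conjecture in \cite{BP}.

\begin{conjecture}\label{conj}
For fixed $I$, $p$ and $\lambda$, the sequence $m_{p,\{\lambda\}_n}(V_n(I))$ agrees with a polynomial in $n$ for all large $n$.
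\end{conjecture}

This is true when $V_n(I)=\{0,1\}^n$ \cite{BR1}. Basu and Perrucci \cite{BP} proved it for $p=0$ when $I$ is generated by one linear combination of elementary symmetric functions, using their bound on the number of connected components of a multi-affine hypersurface. Taken literally, the general statement fails for a simple reason.

\begin{example}
Let $I=(N_6-2N_4+N_2,\,N_1)$. Then $V_n(I)$ consists of the points of $\{-1,0,1\}^n$ with coordinate sum zero. Counting orbits gives $m_{0,(n)}(V_n(I))=\lfloor n/2\rfloor+1$.
\end{example}

One might hope to repair the conjecture by allowing quasi-polynomials, or by asking only for an asymptotic formula. The underlying problem is to find the law that these sequences do obey. We solve this problem for all $p$ and $\lambda$. The answer involves two classes of sequences from complexity theory.

\subsection{Logarithmic space}
By a computation \emph{in space $O(\log n)$} we mean one performed by a deterministic Turing machine that uses $O(\log n)$ tape cells in total, with all integers written in binary. Its output is therefore bounded by a polynomial in $n$.

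\begin{definition}
We denote by $\LL$ the set of functions $g:\N\to\N$ such that $g(n)$ can be computed from $n$ in space $O(\log n)$.

We denote by $\NN$ the set of functions $g(n)=\dim_\Q\ker A_n$, where $(A_n)$ is a sequence of integer matrices whose numbers of rows and columns belong to $\LL$, and whose $(i,j)$ entry can be computed from $n,i,j$ in space $O(\log n)$.
\end{definition}

By a theorem of Ritchie \cite{Rit}, $\LL$ consists of the one-variable functions in the Grzegorczyk class $\mathcal E^2$. It contains, for instance, Euler's totient function and the prime counting function $\pi(n)$. Zero matrices show that $\LL\subset\NN$. Both classes are closed under changing finitely many values.

\section{Main Results}

\subsection{Classification of the multiplicity sequences}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $p\geq0$, let $\lambda$ be a partition, and let $g:\N\to\N$. There is a finitely generated ideal $I\subset\Lambda$ with
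\[
m_{p,\{\lambda\}_n}(V_n(I))=g(n)\quad\text{for all large }n
\]
if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $p\geq1$ and $g\in\NN$;
\item $p=0$, $\lambda$ is non-empty, and $g\in\LL$;
\item $p=0$, $\lambda$ is empty, $g\in\LL$, and $g$ is eventually positive or eventually zero.
\end{enumerate}
In each case $I$ can be taken to be generated by one element of $\Lambda_\Q$.
\end{theorem}

We prove each implication in a stronger form. The first applies to semi-algebraic conditions on the power sums.

\begin{theorem}\label{thm:upper}
Let $Z\subset\R^d$ be a closed semi-algebraic set defined over $\Q$, and let
\[
V_n=\{x\in\R^n\mid (N_1(x),\ldots,N_d(x))\in Z\}.
\]
Then $n\mapsto m_{p,\{\lambda\}_n}(V_n)$ belongs to $\NN$ for all $p$ and $\lambda$, and to $\LL$ if $p=0$.
\end{theorem}

The second prescribes the whole cohomology module.

\begin{theorem}\label{thm:lower}
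Let $\lambda$ be a partition. Suppose that $p=0$ and $g\in\LL$, or that $p\geq1$ and $g\in\NN$. Then there is $f\in\Lambda_\Q$ such that, for all large $n$, the set $V_n(f)$ is non-empty and
\[
\tH^p(V_n(f))\cong_{\Sym_n}\bigl(M^{\{\lambda\}_n}\bigr)^{\oplus g(n)}.
\]
\end{theorem}

When $\lambda$ is empty, $M^{\{\lambda\}_n}$ is the trivial module, so Theorem~\ref{thm:lower} prescribes an ordinary Betti number of $V_n(f)$.

\subsection{Consequences}
Conjecture~\ref{conj} thus fails for every pair $(p,\lambda)$, and so do its quasi-polynomial and asymptotic versions. We record three further consequences.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item There is $f\in\Lambda_\Q$ with $b_0(V_n(f))=\pi(n)$ for all large $n$.
\item There is a fixed $f\in\Lambda_\Q$ for which it is $\mathbf{PSPACE}$-complete to decide, given $n$ in binary, whether $V_n(f)$ is connected.
\item For each fixed $p$ and $\lambda$, no algorithm decides, given $f\in\Lambda_\Q$, whether $m_{p,\{\lambda\}_n}(V_n(f))$ is eventually a polynomial in $n$.
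\end{enumerate}
\end{corollary}

\begin{remark}[Earlier work]
Basu and Riener \cite{BR2} compute low-dimensional Betti numbers of symmetric semi-algebraic sets of bounded degree in time polynomial in $n$. The reduction to faces of bounded dimension in our proof of Theorem~\ref{thm:upper} is their idea, although we justify it differently. Compatible triangulations chosen uniformly in a family were used by Basu \cite{Bas}.

In the other direction, Acevedo, Blekherman, Debus and Riener \cite{ABDR} and Debus and Schabert \cite{DS}, following Hatami and Norine \cite{HN}, encode integers by power sums to prove that non-negativity problems for symmetric functions are undecidable. Simulating a machine by paths in a semi-algebraic set goes back to Reif \cite{Reif}. There the description of the set grows with the input. In Theorem~\ref{thm:lower} the equation is fixed, and the only input is the number of variables.
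\end{remark}

\section{Proofs of the main results}

We use Hardt's triviality theorem and the triangulation theorem, both compatibly with finitely many subsets \cite[Theorems 9.3.2 and 9.2.1]{BCR}. We also use the Vietoris--Begle theorem \cite[page 344]{Spa}: a continuous surjection of compact semi-algebraic sets whose fibers have $\tH^i=0$ for $i\leq q$ induces isomorphisms on $\HH^i$ for $i\leq q$. By the five lemma, the same holds relative to a closed semi-algebraic subset and its preimage.

\subsection{Proof of Theorem~\ref{thm:upper}}
We first discard the points with many distinct coordinates. We then model the rest by a cell complex with polynomially many orbits of cells, whose incidences are determined by the signs of fixed polynomials.

We may assume that $d\geq2$. For given $n$ and all sufficiently large $R$, the inclusion of the compact symmetric set
\[
K=V_n\cap\{N_2\leq R\}
\]
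in $V_n$ is a homotopy equivalence, by Hardt's theorem applied to $N_2$.

The hyperplanes $x_i=x_j$ divide $\R^n$ into relatively open \emph{faces}. On a face $F$ of dimension $k$, the coordinates take $k$ distinct values $y_1<\cdots<y_k$ with fixed multiplicities $w(F)=(w_1,\ldots,w_k)$. These values identify $K\cap\overline F$ with
\[
K_{w,R}=\Bigl\{y_1\leq\cdots\leq y_k\;\Big|\;\Bigl(\sum_l w_ly_l^j\Bigr)_{1\leq j\leq d}\in Z,\ \ \sum_l w_ly_l^2\leq R\Bigr\}.
\]
This formula defines a compact set for every $w\in\R_{>0}^k$. We write $w'\prec w$ if $w'\neq w$ is obtained by adding up groups of consecutive entries of $w$. Repeating coordinates then embeds $K_{w',R}$ in $K_{w,R}$.

\begin{lemma}\label{lem:faces}
If $\dim F\geq r(d+2)$, then $\HH^i_c(K\cap F)=0$ for $i<r$.
\end{lemma}

\begin{proof}
Choose $r$ windows in $\{1,\ldots,k\}$, each consisting of $d+1$ consecutive indices, with an unused index between any two windows. Consider the map that records the $y_l$ outside the windows and, for each window $W$, the sums $\sum_{l\in W}w_ly_l^j$ for $1\leq j\leq d$. It determines $N_1,\ldots,N_d$. So each of its non-empty fibers in $K\cap F$ is a whole fiber in $F$.

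Such a fiber is a product of $r$ sets, each a level set of $d$ weighted power sums on an open subset of $\R^{d+1}$ where the coordinates are distinct. The Jacobian of the first $d+1$ weighted power sums is a non-zero multiple of a Vandermonde determinant. Hence each factor is a smooth curve on which the $(d+1)$-st sum has no critical point, and so it is a finite disjoint union of open arcs. The fiber therefore has $\HH_c^i=0$ for $i\neq r$. The Leray spectral sequence with compact supports \cite{Ive} proves the lemma.
\end{proof}

Put $D=(p+2)(d+2)$, and let $K'$ be the part of $K$ lying in faces of dimension at most $D$. Filtering $K\setminus K'$ by the dimension of the faces, Lemma~\ref{lem:faces} gives $\HH^i_c(K\setminus K')=0$ for $i\leq p+1$. Thus
\begin{equation}\label{eq:skeleton}
\HH^p(V_n)\cong_{\Sym_n}\HH^p(K').
\end{equation}

\begin{lemma}\label{lem:triang}
For $k\leq D$ and $(w,R)\in\R^k_{>0}\times\R$, one can choose triangulations $T_{w,R}$ of $K_{w,R}$, with numbered and oriented simplices, so that:
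\begin{enumerate}[(a)]
\item if $w'\prec w$, each simplex of $T_{w',R}$ is a union of simplices of $T_{w,R}$;
\item the abstract complex $T_{w,R}$ and the matrices of the cellular chain maps $C_*(T_{w',R})\to C_*(T_{w,R})$ are constant on the pieces of a finite semi-algebraic partition of $\R^k_{>0}\times\R$ defined over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $k$, we construct a partition into connected pieces $A$, complexes $T_A$, and semi-algebraic trivializations identifying the family $(K_{w,R})$ over $A$ with $A\times|T_A|$.

There are finitely many ways of grouping the entries of $w$. So the simplices chosen for smaller $k$ sweep out finitely many semi-algebraic subsets of the total space of the family. Apply Hardt's theorem compatibly with these subsets, and triangulate one fiber over each piece compatibly with them. This gives (a). Refine the partition so that the pieces are connected and each grouping maps each piece $A$ into a single piece $A'$. The embeddings $|T_{A'}|\to|T_A|$ preserve skeleta and vary continuously over $A$. Their cellular chain maps are therefore constant, which gives (b).

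The whole construction can be carried out over the real algebraic numbers and extended to $\R$, so the pieces are defined over $\Q$.
\end{proof}

The piece containing $(w,R)$ for all large $R$ is specified by a first-order condition on $w$. By quantifier elimination, it is determined by the signs at $w$ of a fixed finite list of integer polynomials. For given $n$, we take $R$ this large for all compositions $w$ of $n$ with at most $D$ parts, and drop $R$ from the notation. The data in Lemma~\ref{lem:triang}(b) can then be computed from $w$ in space $O(\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Order the faces of dimension at most $D$ by inclusion of closures, and let $\Delta$ be the order complex of this poset. Define
\[
\mathcal K=\bigcup_{F_0<\cdots<F_j}\Delta(F_0,\ldots,F_j)\times(K\cap\overline{F_0})\ \subset\ \Delta\times K'.
\]
The fiber of $\mathcal K\to K'$ over $x$ is a cone, whose apex is the face containing $x$. So this equivariant map is an isomorphism in cohomology.

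By Lemma~\ref{lem:triang}(a), the products of $\Delta(F_0,\ldots,F_j)$ with the simplices of $T_{w(F_0)}$ make $\mathcal K$ a regular cell complex. The group $\Sym_n$ permutes the oriented cells. Each orbit contains exactly one \emph{standard} cell, meaning one whose faces $F_i$ lie in the chamber $x_1\leq\cdots\leq x_n$. A standard cell $e$ is given by compositions $w^0\prec\cdots\prec w^j$ of $n$ with at most $D$ parts, and a simplex of $T_{w^0}$. Its stabilizer $\Sym_e$ is the Young subgroup $\Sym_{w^j}$.

The standard cells form a subcomplex. Each has a description of length $O(\log n)$, and the incidence numbers $[e:e']$ are computable in space $O(\log n)$.

Put $\mu=\{\lambda\}_n$. Specht modules are self-dual and absolutely irreducible. By \eqref{eq:skeleton}, $m_{p,\mu}(V_n)$ is therefore the dimension of the $p$-th cohomology of
\begin{equation}\label{eq:complex}
\mathrm{Hom}_{\Sym_n}(C_*(\mathcal K),\Sp^\mu)=\bigoplus_{e\text{ standard}}(\Sp^\mu)^{\Sym_e},\qquad(\delta\gamma)_e=\sum_{e'}[e:e']\,\gamma_{e'}.
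\end{equation}

Regard $\Sp^\mu$ as a submodule of $M^\mu$, with the tabloids as an orthonormal basis. A tabloid is specified by its $|\lambda|$ entries outside the first row. James's kernel intersection theorem \cite[Corollary 17.18]{Jam} describes $\Sp^\mu$ as the common kernel of maps indexed by $i\geq2$ and $0\leq v<\mu_i$. The map indexed by $(i,v)$ sends a tabloid to the sum of the tabloids obtained by keeping $v$ entries of row $i$ and moving the others to row $i-1$.

The $p$-th cohomology of \eqref{eq:complex} is isomorphic to the space of cocycles orthogonal to all coboundaries. This is the space of families $\gamma_e\in M^\mu$, indexed by the standard $p$-cells, such that:
\begin{enumerate}[(i)]
\item each $\gamma_e$ satisfies James's equations;
\item each $\gamma_e$ is fixed by the adjacent transpositions in $\Sym_e$;
\item $\delta\gamma=0$;
\item for each standard $(p-1)$-cell $e'$, the coefficients of $\sum_e[e:e']\gamma_e$ add up to zero on each $\Sym_{e'}$-orbit of tabloids.
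\end{enumerate}
For (iv), note that a vector of $\Sp^\mu$ is orthogonal to $(\Sp^\mu)^{\Sym_{e'}}$ exactly when its $\Sym_{e'}$-average vanishes. Two tabloids lie in the same orbit of a Young subgroup exactly when corresponding rows meet each block in equally many entries.

The unknowns and equations of this linear system have labels of length $O(\log n)$, so they can be counted and enumerated in space $O(\log n)$. Its coefficients are integers computable from the labels in the same space. Hence the multiplicity belongs to $\NN$.

Now let $p=0$, and let $\Gamma$ be the graph formed by the standard cells of dimension at most one. A $0$-cocycle of \eqref{eq:complex} is constant on each component $C$ of $\Gamma$. Hence
\[
m_{0,\mu}(V_n)=\sum_C\dim(\Sp^\mu)^{\Sym_C},
\]
where $\Sym_C$ is generated by the stabilizers of the vertices of $C$. This is the Young subgroup of the composition $w_C$ whose partial sums are those common to the compositions of all vertices of $C$.

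By Reingold's theorem \cite{Rein}, connectivity between two vertices of an undirected graph can be decided in logarithmic space. So in space $O(\log n)$ we can run through the components, representing each by its first vertex, and compute $w_C$. By Young's rule, $\dim(\Sp^\mu)^{\Sym_C}$ is the number of semistandard tableaux of shape $\mu$ and content $w_C$. Such a tableau is specified by how often each of at most $D$ letters occurs in each of the $\ell+1$ rows. These tableaux can therefore be counted in space $O(\log n)$ too, and the multiplicity belongs to $\LL$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
The proof passes through sets that are assembled from semi-algebraic pieces placed at integer points.

\begin{definition}\label{def:lattice}
A \emph{lattice family} is a sequence of sets
\[
X_m=\{w+v\mid w\in\Z^k,\ (m,w,v)\in A\},
\]
where $A\subset\R\times\R^k\times[-1,1]^k$ is a closed semi-algebraic set defined over $\Q$, such that $X_m\subset[0,\sqrt m\,]^k$ for all large integers $m$. For such $m$, the set $X_m$ is compact and semi-algebraic. A \emph{lattice pair} consists of two lattice families with $Y_m\subset X_m$ for all large $m$.
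\end{definition}

Theorem~\ref{thm:lower} is an immediate consequence of the next two propositions. The first turns a computation into a lattice pair, and the second turns a lattice pair into a symmetric function.

\begin{proposition}\label{prop:machine}
Suppose that $p=0$ and $g\in\LL$, or that $p\geq1$ and $g\in\NN$. Then there is a lattice pair with $\dim\HH^p(X_m,Y_m)=g(m)$ for all large $m$.
\end{proposition}

\begin{proposition}\label{prop:encode}
Let $(X_m,Y_m)$ be a lattice pair, $\lambda$ a partition, and $q\geq0$. There is $f\in\Lambda_\Q$ such that, for all large $n$, the set $V_n(f)$ is non-empty and
\[
\tH^i(V_n(f))\cong_{\Sym_n}M^{\{\lambda\}_n}\otimes\HH^i(X_n,Y_n)\qquad(0\leq i\leq q),
\]
where $\Sym_n$ acts trivially on the second factor.
\end{proposition}

\subsubsection{From computations to lattice pairs}
Put $\beta=\lfloor\sqrt m\rfloor$ and $\II=\{0,\ldots,\beta\}$. The sets that we build contain every configuration of a machine, including those that are never reached. The next lemma keeps all of them under control.

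\begin{lemma}\label{lem:forest}
Let $\varphi_m:\II^a\to\II^b$ be maps such that $\varphi_m(u)$ is computable from $m$ and $u$ in space $O(\log m)$. There are a lattice family $G_m$ and a fixed $0/1$ vector $e$ with the following property for all large $m$. The set $G_m$ is a forest whose trees are indexed by $\II^b$, and for each $u\in\II^a$ the point $(u,e)$ is a vertex of the tree with index $\varphi_m(u)$.
\end{lemma}

\begin{proof}
We use machines with finitely many states and finitely many integer counters. In one step, such a machine reads the signs of fixed integer polynomials in $m$ and the counters, changes state, and changes each counter by at most one.

For large $m$, one such machine computes $\varphi_m(u)$ in $b$ output counters, starting from $u$ in $a$ input counters and zero elsewhere, while keeping all counters in $\II$. Indeed, by counting upwards it finds $\beta$, and then $\beta',\beta''\in\II$ with $m=\beta^2+\beta'+\beta''$. It then performs the usual simulation of a Turing machine by counters \cite{FMR}. A tape of $O(\log m)$ bits fits in a bounded number of counters holding $\lfloor\log_2\beta\rfloor$ bits each, and bits are read and written by halving and doubling. A halting computation repeats no configuration, so it takes fewer than $(\beta+1)^s$ steps for a constant $s$. We encode the state by further counters with values $0$ and $1$.

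Next we add a clock, consisting of digits $\gamma_1,\ldots,\gamma_s$ and directions $\epsilon_1,\ldots,\epsilon_s$. If all $\epsilon_i\in\{0,1\}$, put $\gamma_i^*=\beta-\gamma_i$ when $\epsilon_i=0$ and $\gamma_i^*=\gamma_i$ when $\epsilon_i=1$, and define the \emph{remaining time} as $\sum_i\gamma_i^*(\beta+1)^{i-1}$. Otherwise the remaining time is zero. When it is positive, a \emph{tick} takes the least $i$ with $\gamma_i^*>0$, lowers $\gamma^*_i$ by one by changing $\gamma_i$, and flips $\epsilon_j$ for all $j<i$. This lowers the remaining time by one and changes each counter by at most one.

Add one last counter, the \emph{flag}, and let $k$ be the total number of counters. Define $\delta:\II^k\to\II^k$ as follows.
\begin{enumerate}[(i)]
\item Suppose that the flag and the remaining time are positive, the state counters encode a non-halting state, and the next step keeps the counters in $\II$. Then perform that step and a tick.
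\item In all other cases with positive flag, lower the flag by one.
\item If the flag is zero, lower by one every positive counter other than the output counters.
\end{enumerate}
While the flag is positive, the sum of the flag and the remaining time decreases. Once the flag is zero it stays zero. So every trajectory reaches a fixed point, and the fixed points are the points whose non-output counters all vanish. The graph on $\II^k$ with edges $\{w,\delta(w)\}$, for $\delta(w)\neq w$, is thus a forest with one tree for each element of $\II^b$. Let $(u,e)$ be the point with input $u$, the initial state, flag one, and all other counters zero. Its trajectory completes the computation and ends at the fixed point with output $\varphi_m(u)$.

To embed the forest, choose an injection $\eta:\{-1,0,1\}^k\to[0,1]\cap\Q$ with $\eta(0)=0$. Let $G_m\subset\R^{k+1}$ consist of the points
\[
\bigl(w+\theta v,\ \eta(v)\,\theta(1-\theta)\bigr),\qquad w\in\II^k,\quad v=\delta(w)-w,\quad 0\leq\theta\leq1,
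\]
and append a zero to $e$. Interior points of edges are not integer points. If two of them coincide, a non-integer coordinate among the first $k$ shows that $\theta'\in\{\theta,1-\theta\}$. The last coordinate then gives $v=v'$, and hence $\theta=\theta'$ and $w=w'$. So $G_m$ is homeomorphic to the forest.

Finally, $w\in\II^k$ means $w_i\geq0$ and $w_i^2\leq m$, and $v$ is determined by the signs of finitely many integer polynomials $Q(m,w)$. At integer points these signs are expressed by the closed conditions $Q\geq1$, $Q=0$ and $Q\leq-1$. Hence $G_m$ is a lattice family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
We identify $\II^a$ with $\{0,\ldots,(\beta+1)^a-1\}$ by expansion in base $\beta+1$.

\emph{The case $p=0$.} Choose $a$ with $(\beta+1)^a>g(m)$ for large $m$, and apply Lemma~\ref{lem:forest} to $\varphi_m(u)=\max(u,g(m))$, with $b=a$. Put $X_m=G_m$ and $Y_m=\II^a\times\{e\}$. The dimension of $\HH^0(X_m,Y_m)$ is the number of trees that miss $Y_m$, which is $g(m)$.

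\emph{The case $p=1$.} Write $g(m)=\dim\ker A_m$. We first rewrite $A_mx=0$ so that each equation says that a sum of three unknowns, not necessarily distinct, is zero. The entries of $A_m$ are polynomially bounded. So each row can be written as a sum of $L=m^{O(1)}$ terms, each equal to $0$ or to some $\pm x_j$. Introduce unknowns $o$, $\bar x_j$, and $s_{i,0},\ldots,s_{i,L}$ for each row $i$, with the equations
\begin{gather*}
o+o+o=0,\qquad x_j+\bar x_j+o=0,\qquad s_{i,0}+o+o=0,\qquad s_{i,L}+o+o=0,\\
s_{i,l}+s_{i,l-1}+y_{i,l}=0\qquad(1\leq l\leq L).
\end{gather*}
Here $y_{i,l}$ is whichever of $o,x_j,\bar x_j$ represents $(-1)^l$ times the $l$-th term of row $i$. The new unknowns are determined by $x$, and the alternating sum of the last equations recovers row $i$. So the solution space still has dimension $g(m)$.

By adding unknowns that are forced to vanish, and repeating equations, we may assume that the unknowns are indexed by $\II^b$ and the equations by $\II^a$. The system then reads
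\begin{equation}\label{eq:system}
x_{\varphi_m(u,0)}+x_{\varphi_m(u,1)}+x_{\varphi_m(u,2)}=0\qquad(u\in\II^a),
\end{equation}
where $\varphi_m$ is computable in space $O(\log m)$. Extend $\varphi_m$ by zero to $\II^{a+1}$, and let $G_m$ be the forest given by Lemma~\ref{lem:forest}.

Triangulate a disk so that three disjoint boundary edges form a full subcomplex, and let $l$ be the number of remaining vertices. Map these edges, oriented along the boundary, onto the segments $\{i\}\times[0,1]\times\{0\}\subset\R\times\R\times\R^l$, for $i=0,1,2$. Map the remaining vertices to the unit vectors of $\R^l$, and extend linearly. This is an embedding, since the last $l$ coordinates are barycentric coordinates. Its image $\Theta$ meets $\R^2\times\{0\}$ exactly in the three segments. Let $\Theta'$ be the closure of the rest of its boundary.

For $u\in\II^a$, let $\Theta_u$ and $\Theta'_u$ be the images of $\Theta$ and $\Theta'$ under $(i,\theta,y)\mapsto(u,i,e,\theta,y)$. Define the lattice pair
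\[
X_m=(G_m\times[0,1]\times\{0\})\cup\bigcup_u\Theta_u,\qquad
Y_m=(G_m\times\{0,1\}\times\{0\})\cup\bigcup_u\Theta'_u,
\]
and put $W=Y_m\cup(G_m\times[0,1]\times\{0\})$. Then $\HH^*(W,Y_m)$ is concentrated in degree one, with one generator for each tree. Also $\HH^*(X_m,W)$ is concentrated in degree two, with one generator for each disk. The connecting map between them is the matrix of \eqref{eq:system}. By the exact sequence of the triple, $\HH^1(X_m,Y_m)$ is its kernel.

\emph{The case $p>1$.} Take the product of the preceding pair with $([0,1],\{0,1\})^{p-1}$ and apply the K\"unneth formula.
\end{proof}

\subsubsection{Two algebraic lemmas}
For a finite tuple $x$ of complex numbers, let $[x]=\sum_{x_i\neq0}\delta_{x_i}$ be the counting measure of its non-zero entries. The first lemma lets a symmetric function impose algebraic conditions on the multiplicities of certain values and on boundedly many other coordinates.

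\begin{lemma}\label{lem:moments}
Let $a_0,\ldots,a_k$ be distinct non-zero rationals, and let $T\subset\R^{k+1}\times\R^r$ be the zero set of polynomials with rational coefficients. There is $f\in\Lambda_\Q$ such that, for every $n$,
\[
V_n(f)=\Bigl\{x\in\R^n\;\Big|\;[x]=\sum_{i=0}^kw_i\delta_{a_i}+[y]\text{ for some }(w,y)\in T\Bigr\}.
\]
In any such representation, the $w_i$ are integers.
\end{lemma}

\begin{proof}
Put $d=2(r+1)(k+2)$ and $\chi(X)=X\prod_i(X-a_i)$. Define $\phi:\C^{k+1}\times\C^r\to\C^d$ by
\[
\phi_j(w,y)=\sum_iw_ia_i^j+\sum_ly_l^j\qquad(1\leq j\leq d).
\]
The first $r$ power sums of $\chi(y_1),\ldots,\chi(y_r)$ are linear combinations of the $\phi_j$. So a bound on $\phi(w,y)$ bounds $y$, and then bounds $w$ by the invertibility of a Vandermonde matrix. Thus $\phi$ is proper.

Let $T_\C$ be the complex zero set of the equations of $T$. Its image under $\phi$ is constructible and closed, so it is an algebraic set. By elimination it has equations $Q_1,\ldots,Q_s$ with rational coefficients. Put $f=\sum_jQ_j(N_1,\ldots,N_d)^2$. Clearly $V_n(f)$ contains the set in the statement.

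Conversely, let $x\in V_n(f)$, and choose $(w,y)\in T_\C$ with $\phi_j(w,y)=N_j(x)$ for $j\leq d$. The polynomial
\[
h(X)=\chi(X)^2\prod_l(X-y_l)(X-\overline{y_l})
\]
has degree at most $d$ and vanishes at $0$, at each $a_i$ and at each $y_l$. Hence $\sum_ih(x_i)=0$. Since $h\geq0$ on $\R$, every non-zero coordinate of $x$ is one of the $a_i$ or $y_l$.

The complex measure $[x]-\sum_iw_i\delta_{a_i}-[y]$ is therefore supported on at most $k+1+r\leq d$ non-zero points. Its moments of orders $1,\ldots,d$ vanish, so it is zero. It follows that $[y]$ has no mass outside $\R$, so $y$ is real. Each $w_i$ is a difference of two multiplicities, so it is an integer. In particular $(w,y)\in T$.
\end{proof}

The second lemma replaces inequalities by equations, at the cost of a choice of signs. By the finiteness theorem over an ordered field \cite{Del}, every closed semi-algebraic set defined over $\Q$ has the form required here.

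\begin{lemma}\label{lem:roots}
Let $\Omega=\bigcup_i\bigcap_j\{Q_{ij}\geq0\}\subset\R^e$ be given by $\nu$ inequalities with rational coefficients, and put $h=\nu+2e$. There is a continuous injection $s:\Omega\to[0,1]^h$ such that
\[
\{(\omega,u)\in\Omega\times\R^h\mid u_l^2=s_l(\omega)\text{ for all }l\}
\]
is the zero set in $\R^{e+h}$ of polynomials with rational coefficients.
\end{lemma}

\begin{proof}
Take as components of $s$ the functions $|Q_{ij}|/(1+Q_{ij}^2)$, together with $1/(1+\omega_l^2)$ and $1/(1+(\omega_l-1)^2)$ for $1\leq l\leq e$. The last two determine $\omega_l$, and their equations become polynomial on clearing denominators. For the others use $u_{ij}^4(1+Q_{ij}^2)^2=Q_{ij}^2$. Given these equations, $\omega\in\Omega$ is equivalent to
\[
\prod_i\sum_j\bigl(u_{ij}^2(1+Q_{ij}^2)-Q_{ij}\bigr)=0,
\]
because each summand equals $|Q_{ij}|-Q_{ij}\geq0$.
\end{proof}

\subsubsection{Two topological lemmas}
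We will store a point of $X_m$ as a multiset of coordinates. The many orderings of this multiset would create unwanted cohomology. The next two lemmas show that a bounded number of freely moving coordinates removes it in low degrees, however large the multiset is.

Fix a finite non-empty set $\Sigma\subset\R$. For a finite multiset $U$ of reals and $0\leq r\leq n-|U|$, let $\Phi(n,U,r)$ be the set of $x\in\R^n$ whose multiset of coordinates consists of $U$ and $n-|U|$ further numbers, at most $r$ of which lie outside $\Sigma$. This set is closed and non-empty.

\begin{lemma}\label{lem:Phi}
For $i<r$ we have $\tH^i(\Phi(n,U,r))=0$ and $\HH_c^i(\Phi(n,U,r))=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. There is nothing to prove if $r=0$. If $U$ is empty and $r=n$, the set is $\R^n$. In the remaining cases, call $a\in\R$ \emph{special} if $a\in U$, or if $a\in\Sigma$ and $r<n-|U|$. The special values form a finite non-empty set.

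Project to the last coordinate. The fiber over a non-special value is $\Phi'=\Phi(n-1,U,r-1)$. The fiber $\Phi_a$ over a special value $a$ is $\Phi(n-1,U-\{a\},r)$ if $a\in U$, and $\Phi(n-1,U,r)$ otherwise. In both cases $\Phi'\subset\Phi_a$. By induction, both kinds of cohomology vanish below degree $r$ for $\Phi_a$, and below degree $r-1$ for $\Phi'$.

The complement of the special fibers is a disjoint union of copies of $\Phi'\times\R$. This proves the statement about $\HH_c^i$. For $\tH^i$, cut the line at one point between each two consecutive special values. The preimage of each resulting closed interval deformation retracts onto a fiber $\Phi_a$, and consecutive preimages meet in the non-empty set $\Phi'$. The Mayer--Vietoris sequence completes the proof.
\end{proof}

\begin{lemma}\label{lem:link}
Let $P\geq2$, and let $U$ be a finite multiset in $[c-1,c+1]$. Let $L(U)\subset\R^{|U|+P}$ be the set of points whose multiset of coordinates consists of $U$ and numbers $z_1,\ldots,z_P$ with $\sum_j(z_j-c)^2=P^2$. Then $L(U)$ is compact and non-empty, and $\tH^i(L(U))=0$ for $i\leq P-2$.
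\end{lemma}

\begin{proof}
We may assume $c=0$. Put $n=|U|+P$, $\Phi=\Phi(n,U,P)$ and $\sigma=\sum_{a\in U}a^2$. Then $L(U)=\Phi\cap\{|x|^2=\sigma+P^2\}$, which is compact and non-empty.

Let $x^\circ$ be the point of $[-1,1]^n$ nearest to $x$, and put $\Phi^\circ=\Phi\cap[-1,1]^n$. For $\theta\geq0$, the map $x\mapsto x^\circ+\theta(x-x^\circ)$ fixes all coordinates lying in $[-1,1]$, so it preserves $\Phi$. Hence $\Phi^\circ$ is a deformation retract of $\Phi$. If $x\in\Phi\setminus\Phi^\circ$, the squared norm of its image increases strictly with $\theta$, from a value at most $\sigma+P$ to infinity. So $\Phi\setminus\Phi^\circ\cong L(U)\times(0,\infty)$, and we have an exact sequence
\[
\HH_c^i(\Phi)\to\HH^i(\Phi^\circ)\to\HH_c^{i+1}(\Phi\setminus\Phi^\circ)\cong\HH^i(L(U))\to\HH_c^{i+1}(\Phi).
\]
For $i\leq P-2$ the outer terms vanish by Lemma~\ref{lem:Phi}. Thus $\HH^i(L(U))\cong\HH^i(\Phi)$, and the same lemma gives the result.
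\end{proof}

\subsubsection{From lattice pairs to symmetric functions}
One difficulty remains. Since $V_m(f)\times\{0\}\subset V_n(f)$ for $m<n$, everything built for smaller $m$ is still present in $\R^n$. We allow spare zero coordinates to move in $[0,1]$, and we attach the points where one of them reaches $1$ to a set with no low-dimensional reduced cohomology. Only the part with no spare coordinates then contributes.

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Put $P=q+2$ and $c=\ell+P+2$, where $\ell$ is the length of $\lambda$.

\emph{Step 1: the parameter set.} Let $\tau(\theta)=(\theta(1-\theta),\theta^2(1-\theta))$, and let $\bar\tau$ be the periodic extension of $\tau|_{[0,1]}$. It is continuous and induces an injection on $\R/\Z$. We apply both maps to vectors coordinatewise. If $A$ defines $(X_m)$ as in Definition~\ref{def:lattice}, put
\[
\widehat X=\{(m,w+v,\bar\tau(v))\mid(m,w,v)\in A\},
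\]
where $m$ and $w$ range over real values. This is the image of $A$ under a proper semi-algebraic map, so it is closed and defined over $\Q$. If $\xi=w+v$, then $\bar\tau(\xi)=\bar\tau(v)$ exactly when $w\in\Z^k$. Hence, for integers $m$,
\begin{equation}\label{eq:hat}
(m,\xi,\bar\tau(\xi))\in\widehat X\iff\xi\in X_m.
\end{equation}
Define $\widehat Y$ in the same way. Let $\Omega$ be the closed set of triples $(\alpha,t,\rho)$ such that $\alpha\in\widehat X$ has first coordinate at least $m_0$, and
\[
1\geq t_1\geq\cdots\geq t_P\geq0,\qquad\rho=(1-t_1)\min\bigl(1,\mathrm{dist}(\alpha,\widehat Y)\bigr).
\]
The minimum is $1$ if $\widehat Y$ is empty. Lemma~\ref{lem:roots} gives $s:\Omega\to[0,1]^h$. We can take $h$ independent of the integer $m_0$, because $m_0$ enters only through one additional inequality. We will choose $m_0$ in Step 2.

\emph{Step 2: the equation.} Choose distinct rationals $a_0,\ldots,a_k\in(c-1,c)$. Choose rationals $\varepsilon>0$ and $b_0,\ldots,b_h$ such that the intervals $J_j=[b_j-\varepsilon,b_j+\varepsilon]$ are disjoint and lie in $(c,c+1)$. Given real parameters $\theta,\rho,u,z,t$, let $y$ be the following list:
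\begin{enumerate}[(1)]
\item $a_0+\theta_i(a_i-a_0)$, for $1\leq i\leq k$;
\item $b_0+\varepsilon\rho$, repeated $P+1$ times;
\item $b_j+\varepsilon u_j$ and $b_j-\varepsilon u_j$, each repeated $P+1$ times, for $1\leq j\leq h$;
\item $z_1,\ldots,z_P$;
\item the number $i+1$, repeated $\lambda_i$ times, for $1\leq i\leq\ell$;
\item $t_1,\ldots,t_P$.
\end{enumerate}
Let $r$ be its length. Fix $m_0$ so that $Y_m\subset X_m\subset[0,\sqrt m\,]^k$ and $m\geq r+k\sqrt m$ for all integers $m\geq m_0$. For $w=(w_0,\ldots,w_k)$, put
\[
m=w_0+\cdots+w_k+r-P,\qquad\xi_i=w_i+\theta_i\ \ (1\leq i\leq k),\qquad\omega=\bigl((m,\xi,\tau(\theta)),t,\rho\bigr).
\]
Let $T_1$ be the set of pairs $(w,y)$ for which
\[
\omega\in\Omega,\qquad u_j^2=s_j(\omega)\ \ (1\leq j\leq h),\qquad\sum_j(z_j-c)^2=P^2.
\]
The map from the parameters to $y$ is affine and injective, and $\omega$ is polynomial in $w$ and the parameters. By Lemma~\ref{lem:roots}, $T_1$ is an algebraic set with rational equations. Let
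\[
T_2=\{(w,y)\in\R^{k+1}\times\R^r\mid y_1=\cdots=y_{P+1}=b_0\},
\]
and let $f$ be given by Lemma~\ref{lem:moments} for $T_1\cup T_2$. For $n\geq m_0$, write $V_n(f)=E\cup B$, where $E$ comes from $T_1$ and $B$ from $T_2$.

With $\Sigma=\{0,a_0,\ldots,a_k\}$, we have $B=\Phi(n,U_0,r-P-1)$, where $U_0$ consists of $P+1$ copies of $b_0$. In particular $B$ is non-empty. Since $r-P-1>q$, Lemma~\ref{lem:Phi} gives
\begin{equation}\label{eq:relative}
\tH^i(V_n(f))\cong_{\Sym_n}\HH^i(V_n(f),B)\qquad(i\leq q).
\end{equation}

\emph{Step 3: the points of $E$.} Let $x\in E$ be represented by $(w,y)\in T_1$. The $w_i$, and hence $m$, are integers. The condition $\omega\in\Omega$ forces $\theta_i(1-\theta_i)\geq0$. So $\theta\in[0,1]^k$ and $\tau(\theta)=\bar\tau(\xi)$. By \eqref{eq:hat}, $\xi\in X_m$.

Let $U(m,\xi,t)$ be the sum of $\sum_iw_i\delta_{a_i}$ and the counting measure of items (1)--(3). It depends only on $(m,\xi,t)$. Indeed, the signs of the $u_j$ do not affect it, and neither does replacing $(w_0,w_i,\theta_i=1)$ by $(w_0-1,w_i+1,\theta_i=0)$. Taking $w_i=\lfloor\xi_i\rfloor$ for $i\geq1$, our choice of $m_0$ gives $w_0,\ldots,w_k\geq0$. So $U(m,\xi,t)$ is a multiset of $m-P-|\lambda|$ numbers in $[c-1,c+1]$. The same replacement shows that it varies continuously with $(\xi,t)$.

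Thus $E$ consists of the points whose non-zero coordinates are $U(m,\xi,t)$, items (4) and (5), and the non-zero $t_j$. Here $m\geq m_0$ is an integer, $\xi\in X_m$, and $t$ and $z$ are arbitrary subject to their defining conditions.

All $z_j$ are at least $c-P=\ell+2$. So $x\in E$ determines a partition
\[
\kappa=(S_0,S_1,\ldots,S_\ell,S_*)
\]
of $\{1,\ldots,n\}$. The coordinates are at least $\ell+2$ on $S_0$, equal to $i+1$ on $S_i$ for $1\leq i\leq\ell$, and in $[0,1]$ on $S_*$. We have $|S_i|=\lambda_i$ for $1\leq i\leq\ell$, and $|S_*|=n-m$. Accordingly, $E$ is a disjoint union of sets $E_\kappa$, one for each such $\kappa$ with $m\geq m_0$.

The point $x$ also determines $\xi$. There are only $P$ numbers $z_j$, so for $j\geq1$ the values in $J_j$ occurring more than $P$ times in $x$ are exactly $b_j\pm\varepsilon\sqrt{s_j(\omega)}$. They determine $\omega$, since $s$ is injective. Put
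\[
D_j=\{v\in[0,1]^j\mid v\text{ has at most }P\text{ non-zero entries}\},
\]
and let $D_j'\subset D_j$ be the subset where some entry equals $1$. We obtain a surjection
\[
\psi_\kappa:E_\kappa\to X_m\times D_{n-m},\qquad x\mapsto(\xi,x|_{S_*}).
\]
Sorting $x|_{S_*}$, and adding or deleting zeros, gives $t$. Since $U(m,\xi,t)$ is continuous, the graph of $\psi_\kappa$ is compact. So $E_\kappa$ is compact and $\psi_\kappa$ is continuous. Its fibers are the sets $L(U(m,\xi,t))$ of Lemma~\ref{lem:link}.

If $\rho=0$, then $x\in B$. If $\rho>0$, then $b_0$ occurs at most $P$ times in $x$, so $x\notin B$. Moreover, $\rho=0$ exactly when $\xi\in Y_m$ or $t_1=1$. Hence
\[
E_\kappa\cap B=\psi_\kappa^{-1}\bigl((Y_m\times D_{n-m})\cup(X_m\times D'_{n-m})\bigr).
\]

\emph{Step 4: the cohomology.} By excision, Lemma~\ref{lem:link} and the Vietoris--Begle theorem, for $i\leq q=P-2$ we have
\[
\HH^i(V_n(f),B)\cong\bigoplus_\kappa\HH^i(E_\kappa,E_\kappa\cap B)\cong\bigoplus_\kappa\HH^i\bigl((X_m,Y_m)\times(D_{n-m},D'_{n-m})\bigr).
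\]
For $j\geq1$, the set $D_j$ is a cone over $D'_j$. Radial projection identifies $D'_j$ with the $(P-1)$-skeleton of a $(j-1)$-simplex. So $\HH^i(D_j,D'_j)=0$ for $i\leq P-1$. By the K\"unneth formula, all summands with $m<n$ vanish.

For $m=n$, the set $D_0$ is a point and $D'_0$ is empty, so the summand is $\HH^i(X_n,Y_n)$. The corresponding partitions $\kappa$ are exactly the tabloids of shape $\{\lambda\}_n$. Permuting coordinates permutes these tabloids and leaves $\xi$ unchanged. Together with \eqref{eq:relative}, this proves the proposition, and with it Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}
Some restriction on the coefficients is needed in Theorem~\ref{thm:main}. The proof of Proposition~\ref{prop:encode} works with $\Q$ replaced by any subfield of $\R$ as the field of definition. Taking $X_m=\Z\cap[0,\alpha\sqrt m\,]$ and $Y_m=\emptyset$, for real $\alpha\in(0,1)$, gives uncountably many different growth rates.
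\end{remark}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generators of $I$ are polynomials in finitely many power sums. So Theorem~\ref{thm:upper} shows that membership in $\LL$ or $\NN$ is necessary. The multiplicity $m_{0,(n)}(V_n(I))$ vanishes exactly when $V_n(I)$ is empty. Since $V_n(I)\times\{0\}\subset V_{n+1}(I)$, the extra condition in (c) is necessary too.

In cases (a) and (b), sufficiency follows from Theorem~\ref{thm:lower}, because $\Sp^{\{\lambda\}_n}$ occurs once in $M^{\{\lambda\}_n}$. In case (c), take $I=(1)$ if $g$ is eventually zero. Otherwise apply Theorem~\ref{thm:lower} to $\max(g-1,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), apply Theorem~\ref{thm:lower} with $p=0$, empty $\lambda$, and $g=\max(\pi-1,0)$.

For (b), let $S\subset\N$ be the set of binary codes of true quantified Boolean formulas in prenex form. It is $\mathbf{PSPACE}$-complete and decidable in linear space. Let $g\in\LL$ be the indicator function of its complement. Theorem~\ref{thm:lower} gives $f$ such that, for all large $n$, the set $V_n(f)$ is connected exactly when $n\in S$.

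For (c), given a Turing machine, put $g(n)=2$ if $n$ is even and the machine halts on empty input within $\log_2n$ steps. Put $g(n)=1$ otherwise. Then $g\in\LL$, with an explicit space bound, and $g$ is eventually a polynomial exactly when the machine never halts.

It remains to note that a function $f$ realizing $g$ can be computed from the machine. The lattice pair of Proposition~\ref{prop:machine} is explicit, and satisfies the inclusions of Definition~\ref{def:lattice} for all $m\geq4$. A description by weak inequalities, as needed in Lemma~\ref{lem:roots}, can be found by enumerating candidates and applying Tarski's decision procedure. The equations in Lemma~\ref{lem:moments} are obtained by elimination. So an algorithm as in (c) would solve the halting problem.
\end{proof}

\section{Conclusion and open problems}

For ideals with real algebraic coefficients, Theorem~\ref{thm:main} describes all the sequences that appear in Conjecture~\ref{conj}, up to finitely many terms. Any stability theorem must therefore use some special property of the equations, as the theorem of \cite{BP} does. This suggests the following questions.

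\begin{enumerate}[1.]
\item Our construction does not produce multi-affine equations. Which sequences occur for ideals generated by linear combinations of elementary symmetric functions?
\item The degree of $f$ in Theorem~\ref{thm:lower} depends on the machine, and we have not tried to keep it small. Is eventual polynomiality already undecidable in some fixed degree?
\item Theorem~\ref{thm:main} treats one pair $(p,\lambda)$ at a time. What relations hold among the sequences attached to different pairs for the same ideal?
\end{enumerate}

\end{document}
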